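\documentclass[a4paper,fontsize=10pt,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hyp}{\operatorname{hyp}}
\newcommand{\tr}{\mathrm{t}}

\title{Harada's conjecture and major subsections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
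Let $B$ be a $p$-block of a finite group. Harada conjectured in 1981 that $\Irr(B)$ has no non-empty proper subset $J$ such that $\sum_{\chi\in J}\chi(1)\chi$ vanishes on the $p$-singular elements. We prove this whenever $B$ has a major subsection with only one irreducible Brauer character. As an application, the conjecture holds at every prime for blocks with abelian defect group and abelian inertial quotient, and for blocks with cyclic hyperfocal subgroup. For an arbitrary block we obtain a local bound on the number of pairwise disjoint subsets with the vanishing property.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and let $p$ be a prime. By a theorem of Osima~\cite{Osima}, a subset $J\subseteq\Irr(G)$ is a union of $p$-blocks if and only if $\sum_{\chi\in J}\chi(x)\chi(y)=0$ for all $p$-regular $x\in G$ and all $p$-singular $y\in G$. Harada~\cite{Harada} proposed that it is enough to take $x=1$. More precisely, let $B$ be a block of $G$, and put
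\[\rho_J:=\sum_{\chi\in J}\chi(1)\chi\]
for $J\subseteq\Irr(B)$. \emph{Harada's conjecture} for $B$ asserts that $\rho_J$ vanishes on the $p$-singular elements only if $J=\varnothing$ or $J=\Irr(B)$. This is Conjecture~I of the survey~\cite{HaradaSurvey}.

Harada settled the case of cyclic defect groups, and Kiyota and Okuyama~\cite{KO} did the same for $p$-solvable groups. Further cases have been verified for specific groups and specific defect groups (see \cite{HaradaSurvey}). For instance, Ardito~\cite[Section~6]{Ardito} used a classification up to Morita equivalence and a computer to handle the elementary abelian defect group of order $32$. These arguments draw on global information about $B$, such as its decomposition matrix.

Our main result needs only local information. A \emph{$B$-subsection} consists of a $p$-element $u\in G$ and a block $b$ of $\C_G(u)$ such that $b^G=B$. It is \emph{major} if $b$ and $B$ have the same defect. As usual, $l(b):=\lvert\IBr(b)\rvert$.

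\begin{Theorem}\label{main}
Let $B$ be a block of $G$ which has a major subsection $(u,b)$ with $l(b)=1$. Then Harada's conjecture holds for $B$.
\end{Theorem}

This is the hypothesis under which Brauer~\cite{Brauer} bounded the number of characters in $B$ by the order of a defect group, and we borrow his technique of contributions. The additional ingredient is a congruence which we obtain by evaluating $\rho_J$ on a product of two central elements of the group ring.

Theorem~\ref{main} contains Harada's result on cyclic defect groups. More generally, it applies if the defect group is abelian and the inertial quotient has a regular orbit on it (Corollary~\ref{abelian}). It also covers many non-abelian defect groups, including all blocks with cyclic hyperfocal subgroup (Corollaries~\ref{controlled} and~\ref{hyper}). No restriction on $p$ is needed, and the classification of the finite simple groups is not used.

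We do not prove the conjecture for all blocks. What we can say in general is the following.

\begin{Theorem}\label{general}
Let $B$ be a block of $G$ of defect $d$. Let $(u,b)$ be a major $B$-subsection, and let $C$ be the Cartan matrix of $b$. Choose $x\in\mathbb{Z}^{l(b)}$ such that the integer $q:=p^dxC^{-1}x^\tr$ is not divisible by $p$. If $J_1,\ldots,J_r\subseteq\Irr(B)$ are non-empty and pairwise disjoint, and every $\rho_{J_i}$ vanishes on the $p$-singular elements, then $r\le q$.
\end{Theorem}

Both theorems will be proved with a congruence in place of the vanishing condition. An example at the end of the paper shows that this congruence alone cannot give the full conjecture.

Throughout, $|G|=p^am$ with $p\nmid m$, and $B$ is a block of $G$ of defect $d$. We write $R$ for the ring of algebraic integers and fix a maximal ideal $\mathfrak{p}$ of $R$ containing $p$. The inner product of class functions is denoted by $[\,\cdot\,,\cdot\,]$. Class functions are extended linearly to $\mathbb{C}G$, and $\omega_\chi(z):=\chi(z)/\chi(1)$ for $\chi\in\Irr(G)$ and $z\in\Z(\mathbb{C}G)$. For standard facts on blocks we refer to \cite{Navarro}.

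\section{Major subsections}

We call a subset $J\subseteq\Irr(B)$ \emph{admissible} if
\begin{equation}\label{adm}
\frac{\rho_J(g)}{p^{a-d}\lvert\C_G(g)\rvert_p}\in R\qquad\text{for all }g\in G.
\end{equation}

\begin{Lemma}\label{lemadm}
If $\rho_J$ vanishes on the $p$-singular elements, then $J$ is admissible. Moreover, the complement in $\Irr(B)$ of an admissible set is admissible.
\end{Lemma}
\begin{proof}
Every degree in $B$ is divisible by $p^{a-d}$. Hence, $\theta:=p^{d-a}\rho_J$ is a non-negative integral combination of irreducible characters. For $p$-singular $g$ there is nothing to prove. Let $g$ be $p$-regular, and let $Q$ be a Sylow $p$-subgroup of $\C_G(g)$. The restriction of $\theta$ to $\langle g\rangle\times Q$ is a sum of characters $\lambda\times\mu$ with $\lambda\in\Irr(\langle g\rangle)$ and $\mu\in\Irr(Q)$. Since $gv$ is $p$-singular for $1\ne v\in Q$, we have
\[\frac{\theta(g)}{|Q|}=\frac{1}{|Q|}\sum_{v\in Q}\theta(gv).\]
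The right-hand side is the sum of the values $\lambda(g)$ over the summands with $\mu=1_Q$, so it lies in $R$.

By weak block orthogonality, $\rho_{\Irr(B)}$ vanishes on the $p$-singular elements. Thus, $\Irr(B)$ is admissible, and the second claim follows by subtraction.
\end{proof}

The next observation turns \eqref{adm} into a statement in which the character degrees no longer appear.

\begin{Proposition}\label{center}
Let $J\subseteq\Irr(B)$ be admissible, and let $f\colon G\to R$ be a class function. Then
\[m^2p^d\sum_{\chi\in J}\bigl|[\chi,f]\bigr|^2\in R.\]
\end{Proposition}
\begin{proof}
The elements
\begin{equation}\label{defz}
z:=\sum_{g\in G}\overline{f(g)}\,g,\qquad z^*:=\sum_{g\in G}f(g)\,g^{-1}
\end{equation}
lie in $\Z(RG)$. For $\chi\in\Irr(G)$ we have $\chi(z)=|G|[\chi,f]$ and $\chi(z^*)=\overline{\chi(z)}$. Since $\omega_\chi$ is multiplicative, $\chi(1)\chi(zz^*)=\chi(z)\chi(z^*)$. Summation over $J$ gives
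\[\rho_J(zz^*)=|G|^2\sum_{\chi\in J}\bigl|[\chi,f]\bigr|^2.\]
On the other hand, $zz^*$ is an $R$-linear combination of class sums. If $K^+$ is the class sum of $g\in G$, then \eqref{adm} shows that
\[\rho_J(K^+)=|G:\C_G(g)|\,\rho_J(g)\in p^{2a-d}R.\]
Hence, $\rho_J(zz^*)\in p^{2a-d}R$. It remains to note that $|G|^2/p^{2a-d}=m^2p^d$.
\end{proof}

Now let $(u,b)$ be a $B$-subsection with $\IBr(b)=\{\phi_1,\ldots,\phi_l\}$ and Cartan matrix $C$. For $\chi\in\Irr(B)$ we collect the generalized decomposition numbers in the row vector $d_\chi:=(d^u_{\chi\phi_1},\ldots,d^u_{\chi\phi_l})$. Its entries are algebraic integers in a cyclotomic field. We need the following results of Brauer.
\begin{enumerate}[(a)]
\item We have $\sum_{\chi\in\Irr(B)}d_\chi^\tr\overline{d_\chi}=C$ (see \cite[Chapter~5]{Navarro}).
\item The matrix $M:=p^dC^{-1}$ is integral. If $(u,b)$ is major, then exactly one elementary divisor of $C$ equals $p^d$, and the others are smaller powers of $p$ (see \cite[Chapter~3]{Navarro}). In this case $M$ has rank $1$ modulo $p$.
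\item If $(u,b)$ is major and $\psi\in\Irr(B)$ has height $0$, then $d_\psi M\overline{d_\psi}^{\,\tr}\notin\mathfrak{p}$ (see \cite[Section~5]{Brauer} or \cite[Proposition~1.36]{Sambale}).
\end{enumerate}

For $x=(x_1,\ldots,x_l)\in\mathbb{Z}^l$ we define a class function $f_x\colon G\to R$ as follows. It vanishes on the elements whose $p$-part is not conjugate to $u$, and $f_x(us):=\sum_{i=1}^lx_i\phi_i(s)$ for $p$-regular $s\in\C_G(u)$. The inner products of the irreducible Brauer characters of $\C_G(u)$, taken over the $p$-regular elements, form the inverse of the Cartan matrix of $\C_G(u)$. Therefore,
\begin{equation}\label{inner}
[\chi,f_x]=\frac{1}{\lvert\C_G(u)\rvert}\sum_s\chi(us)\overline{f_x(us)}=d_\chi C^{-1}x^\tr\qquad(\chi\in\Irr(B)),
\end{equation}
where $s$ runs over the $p$-regular elements of $\C_G(u)$. Finally, for $J\subseteq\Irr(B)$ let
\[\beta_J(x):=p^d\sum_{\chi\in J}\bigl|d_\chi C^{-1}x^\tr\bigr|^2.\]

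\begin{Lemma}\label{beta}
Let $x\in\mathbb{Z}^l$ and $J\subseteq\Irr(B)$. Then the following holds:
\begin{enumerate}[(i)]
\item All Galois conjugates of $\beta_J(x)$ are real and non-negative.
\item $\beta_{\Irr(B)}(x)=xMx^\tr$.
\item If $J$ is admissible, then $\beta_J(x)\in R$.
\item If $(u,b)$ is major, $p\nmid xMx^\tr$ and $J\ne\varnothing$, then $\beta_J(x)\ne0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The automorphisms of a cyclotomic field commute with complex conjugation. Hence, every conjugate of $\beta_J(x)$ is again $p^d$ times a sum of squared absolute values. This proves (i). By (a) we have $\beta_{\Irr(B)}(x)=p^dxC^{-1}CC^{-1}x^\tr=xMx^\tr$, which is (ii).

Let $J$ be admissible. Proposition~\ref{center} and \eqref{inner} give $m^2\beta_J(x)\in R$. By (b), also
\[p^d\beta_J(x)=\sum_{\chi\in J}\bigl|d_\chi Mx^\tr\bigr|^2\in R.\]
Since $m$ and $p$ are coprime, (iii) follows.

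For (iv) we choose $\psi\in\Irr(B)$ of height $0$. Since $M$ has rank $1$ modulo $p$, we obtain
\[(d_\psi Mx^\tr)\bigl(xM\overline{d_\psi}^{\,\tr}\bigr)\equiv\bigl(d_\psi M\overline{d_\psi}^{\,\tr}\bigr)(xMx^\tr)\pmod{\mathfrak{p}}.\]
The right-hand side does not lie in $\mathfrak{p}$ by (c). Consequently, $p^d[\psi,f_x]=d_\psi Mx^\tr\notin\mathfrak{p}$. Define $z\in\Z(RG)$ by \eqref{defz} with $f=f_x$. Since $\psi(1)_p=p^{a-d}$, it follows that
\[\omega_\psi(z)=\frac{|G|[\psi,f_x]}{\psi(1)}=\frac{m}{\psi(1)_{p'}}\,p^d[\psi,f_x]\notin\mathfrak{p}.\]
Every $\chi\in\Irr(B)$ satisfies $\omega_\chi(z)\equiv\omega_\psi(z)\pmod{\mathfrak{p}}$. Thus, $[\chi,f_x]\ne0$ for all $\chi\in\Irr(B)$, and the claim follows from \eqref{inner}.
\end{proof}

\begin{Proposition}\label{bound}
Let $(u,b)$ be a major $B$-subsection, and let $x\in\mathbb{Z}^l$ such that $q:=xMx^\tr$ is not divisible by $p$. Then $\Irr(B)$ contains at most $q$ pairwise disjoint non-empty admissible subsets.
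\end{Proposition}
\begin{proof}
Let $J_1,\ldots,J_r$ be such subsets, and let $J_0$ be the complement of their union in $\Irr(B)$. We fix a cyclotomic field $L$ containing the entries of all $d_\chi$. For $\alpha\in L$ let $T(\alpha)$ be the arithmetic mean of the images of $\alpha$ under $\operatorname{Gal}(L/\mathbb{Q})$.

Let $1\le i\le r$. By Lemma~\ref{beta}, $\beta_{J_i}(x)$ is an algebraic integer all of whose conjugates are positive. Its norm is therefore a positive integer, and the inequality of arithmetic and geometric means yields $T(\beta_{J_i}(x))\ge1$. Moreover, $T(\beta_{J_0}(x))\ge0$. We conclude that
\[q=T\bigl(\beta_{\Irr(B)}(x)\bigr)=\sum_{i=0}^rT\bigl(\beta_{J_i}(x)\bigr)\ge r.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
Theorem~\ref{general} follows from Lemma~\ref{lemadm} and Proposition~\ref{bound}. In the situation of Theorem~\ref{main} we have $C=(p^d)$, and $x=(1)$ gives $q=1$. If $J$ is admissible, then so is $\Irr(B)\setminus J$. By Proposition~\ref{bound}, one of these two sets is empty. In view of Lemma~\ref{lemadm}, this proves Harada's conjecture for $B$.
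\end{proof}

\section{Abelian defect groups}

From now on, $(D,b_D)$ is a maximal $B$-subpair and $\mathcal{F}$ is the corresponding fusion system on $D$. Let $I(B):=\N_G(D,b_D)/D\C_G(D)$ be the inertial quotient of $B$; it is a $p'$-group.

Every $u\in\Z(D)$ determines a subpair $(\langle u\rangle,b_u)\le(D,b_D)$. The block $b_u$ has defect group $D$ and fusion system $\C_{\mathcal{F}}(u)$ (see \cite[Section~IV.3]{AKO}). In particular, $(u,b_u)$ is a major subsection. The block $b_u$ is \emph{nilpotent} if all automorphism groups in $\C_{\mathcal{F}}(u)$ are $p$-groups, and then $l(b_u)=1$ by Brou\'e and Puig~\cite{BrouePuig}. So in order to apply Theorem~\ref{main}, it suffices to find one $u\in\Z(D)$ such that $b_u$ is nilpotent.

\begin{Corollary}\label{abelian}
Let $B$ be a block with abelian defect group $D$. Then Harada's conjecture holds for $B$ in each of the following cases:
\begin{enumerate}[(i)]
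\item $I(B)$ has a regular orbit on $D$.
\item $I(B)$ is abelian.
\item $I(B)$ has at most $p$ subgroups of prime order.
\item $D$ is a direct product of cyclic groups of pairwise distinct orders.
\end{enumerate}
\end{Corollary}
\begin{proof}
Let $I:=I(B)$. Since $D$ is abelian, $\mathcal{F}$ is the fusion system of $D\rtimes I$. Hence, $\C_{\mathcal{F}}(u)$ is the fusion system of $D\rtimes\C_I(u)$ for $u\in D$. If $\C_I(u)=1$, then $b_u$ is nilpotent. This proves (i).

We reduce the other cases to (i), and we may assume that $D\ne1$. Let $V:=\{v\in D:v^p=1\}$. By coprime action, $V$ is a faithful semisimple $\mathbb{F}_pI$-module.

Suppose that $I$ is abelian. We write $V=V_1\oplus\ldots\oplus V_n$ with simple modules $V_i$ and choose $0\ne v_i\in V_i$. Since $\C_I(v_i)$ is normal in $I$, it acts trivially on $V_i$. Therefore, $v_1+\ldots+v_n$ lies in a regular orbit.

In case (iii), every vector with non-trivial stabilizer lies in $\C_V(X)$ for some $X\le I$ of prime order. These are at most $p$ proper subspaces. Since they share the zero vector, they do not cover $V$.

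In case (iv), the $I$-invariant subspaces $V\cap D^{p^i}$ with $i\ge0$ form a series with factors of dimension at most $1$. Thus, $V$ is a direct sum of $1$-dimensional modules, and $I$ is abelian.
\end{proof}

Condition (i) is satisfied, for example, whenever $I(B)$ acts freely on $[D,I(B)]\setminus\{1\}$. Part (iv) extends Harada's theorem from cyclic defect groups to abelian groups of arbitrarily large rank, with no assumption on the fusion.

\section{Non-abelian defect groups}

We keep the notation of the previous section. The block $B$ is \emph{controlled} if $\mathcal{F}$ is the fusion system of $D\rtimes I(B)$.

\begin{Corollary}\label{controlled}
Harada's conjecture holds for $B$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\C_G(u)$ has a normal $p$-complement for some $u\in\Z(D)$.
\item $B$ is controlled and $I(B)$ has a regular orbit on $\Z(D)$.
\end{enumerate}
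\end{Corollary}
\begin{proof}
In the first case every block of $\C_G(u)$ is nilpotent. In the second case we choose $u\in\Z(D)$ in a regular orbit. Then the centralizer of $u$ in $D\rtimes I(B)$ is $D$, so $b_u$ is nilpotent.
\end{proof}

In particular, the conjecture holds for all $p$-blocks of a group in which the centralizer of every non-trivial $p$-element has a normal $p$-complement.

Our next result involves Puig's \emph{hyperfocal subgroup}~\cite{Puig}
\[\hyp(B):=\bigl\langle v^{-1}\alpha(v):v\in Q\le D,\ \alpha\in\operatorname{O}^p(\Aut_{\mathcal{F}}(Q))\bigr\rangle\unlhd D.\]
It puts no condition on $D/\hyp(B)$.

\begin{Corollary}\label{hyper}
Suppose that $\hyp(B)$ is cyclic, or that $p=2$ and $\hyp(B)$ is dihedral or abelian of rank $2$. Then Harada's conjecture holds for $B$.
\end{Corollary}
\begin{proof}
Let $Y:=\hyp(B)$. If $Y=1$, then $B$ is nilpotent and we use the subsection $(1,B)$. Otherwise, choose $u\in Y\cap\Z(D)$ of order $p$. We claim that $b_u$ is nilpotent.

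If not, then $\C_{\mathcal{F}}(u)$ contains a $p'$-automorphism $\alpha\ne1$ of some $Q\le D$. It extends in $\mathcal{F}$ to an automorphism of $Q\langle u\rangle$ of the same order which fixes $u$. Hence, we may assume that $u\in Q$ and $\alpha(u)=u$. The subgroup $S:=Q\cap Y$ contains $u$ and $[Q,\alpha]$. It follows that $S$ is $\alpha$-invariant and that $\alpha$ acts trivially on $Q/S$. By coprime action, $\alpha$ acts non-trivially on $S$.

If $S$ is cyclic, this implies $\C_S(\alpha)=1$. In the remaining cases $p=2$, and $S$ is dihedral or abelian of rank $2$. Since $\Aut(S)$ is not a $2$-group, $S\cong C_{2^n}\times C_{2^n}$ for some $n\ge1$. Then $\alpha$ permutes the three involutions of $S$ cyclically, and again $\C_S(\alpha)=1$. This contradicts $1\ne u\in\C_S(\alpha)$.
\end{proof}

We finish by showing that a block can have a non-empty proper admissible subset. Let $p=5$, and let $H$ be the Frobenius group of order $20$, with linear characters $\theta_1,\ldots,\theta_4$ and a character $\theta_5$ of degree $4$. Let $G=(H\times H)\rtimes\langle\tau\rangle=H\wr C_2$. Then $G$ has a single block $B$, with $a=d=2$ and $\lvert\Irr(B)\rvert=20$. We read indices modulo $5$, and put $\epsilon_1=\ldots=\epsilon_4=1$ and $\epsilon_5=-1$. Let $J$ consist of the five induced characters $(\theta_i\times\theta_{i+1})^G$ and the five extensions $\chi_i$ of $\theta_i\times\theta_i$ given by $\chi_i((g,h)\tau)=\epsilon_i\theta_i(gh)$. With $w_i:=\theta_i(1)\theta_i$ we have
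\begin{align*}
\rho_J(g,h)&=\sum_{i=1}^5w_i(g)\bigl(2w_{i-1}(h)+w_i(h)+2w_{i+1}(h)\bigr),\\
\rho_J((g,h)\tau)&=\sum_{i=1}^5\epsilon_i\theta_i(1)w_i(gh).
\end{align*}
The order of $\C_H(g)$ is divisible by $5$ exactly when $g$ is a $5$-element, and in that case $w_i(g)\equiv1\pmod5$ for all $i$. The first expression is a bilinear form whose matrix has all row and column sums equal to $5$. Hence, it is divisible by $5$ if one of $g$ and $h$ is a $5$-element, and by $25$ if both are. Since $\epsilon_i\theta_i(1)\equiv1\pmod5$, the second expression is divisible by $5$ whenever $gh$ is a $5$-element. Thus, $J$ is admissible.

Let $v\in H$ have order $5$ and put $u=(v,v)$. Then $\C_G(u)\cong C_5\times D_{10}$ and $M=\bigl(\begin{smallmatrix}3&-2\\-2&3\end{smallmatrix}\bigr)$, so $x=(1,1)$ gives $q=2$. The sets $J$ and $\Irr(B)\setminus J$ therefore attain the bound in Proposition~\ref{bound}. This is not a counterexample to Harada's conjecture, because $\rho_J((v,1)\tau)=20$. It does show that a proof for arbitrary blocks has to use more than the congruences \eqref{adm}.

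\end{document}
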